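\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Efficient Chained Difference-in-Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how precisely group-time average treatment effects can be estimated from an unbalanced panel whose trends are missing at random, for any pattern of missing observations. We show that (1) an effect is identified if and only if two nodes of a graph of cohorts and periods are connected, (2) the semiparametric efficiency bound has a closed form, built on a generalized effective resistance between these nodes, and (3) a cross-fitted estimator attains the bound. The sampling assumption restricts the entire distribution of each outcome difference. We prove that, under support and positivity conditions, it is no more informative than its implication for means. When treatment and sampling probabilities are parametric, efficiency requires no smoothness of the outcome regressions. The optimally weighted GMM estimator of Bell\'ego, Benatia and Dortet-Bernadet can exceed the bound by an arbitrarily large factor, even without covariates.
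\end{abstract}

\section{Introduction}

Long-term policy evaluation often relies on panels in which few units, or none, are followed from start to finish. Surveys rotate their samples, respondents leave and return, and the units that remain differ from the others in persistent ways. A long-term effect must then be assembled from short comparisons. Each comparison adds noise, so the way they are combined can decide whether an effect is detected.

\citet{bbd}, hereafter BBD, propose the chained difference-in-differences (DiD) for such data. They assume that \emph{trends} are missing at random. Being observed in two given periods must be independent of the change in the outcome between them, but it may depend on the level of the outcome. Their most general result, Theorem~3, allows arbitrary missing data patterns. It computes a DiD for each pair of periods, combines these by optimally weighted GMM, and establishes asymptotic normality. They give no efficiency bound for this setting, and they leave the efficiency loss from estimated propensity scores to future work.

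In this paper, we find the efficiency bound in this model and construct an estimator that attains it. We represent the panel by a graph whose nodes are cohort-period pairs and whose edges are the observed outcome differences. We obtain three results: (1) connectivity in this graph is necessary and sufficient for identification; (2) the bound is explicit, both in the parametric design of BBD and when treatment and sampling probabilities are unknown functions of the covariates; and (3) a cross-fitted estimator is efficient, with no rate condition on the outcome regressions in the parametric design. The improvement on GMM can be arbitrarily large. It arises even when no propensity score is needed, because differencing treated and control units before chaining discards information.

The main difficulty is the lower bound. If the sampling assumption restricted only means, the problem would belong to the theory of conditional moment restrictions \citep{chamberlain,aichen}, and our variance formulas are of the type that this theory delivers. The assumption of BBD is instead one of full independence, imposed pair by pair. All the observed differences must then have distributions compatible with one unobserved outcome path. Compatibility conditions of this kind can lower efficiency bounds, as they do in problems with known marginals \citep{brw} and in data fusion \citep{gcr}. We give an example in which they do so here. Our main theorem shows that they do not when outcomes have full support on an interval of reals or integers and a positivity condition holds. The proof constructs the required perturbations of the unobserved outcomes explicitly.

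We work in the framework of \citet{abadie} and \citet{cs}. \citet{sz} derive the efficiency bound for two periods, and \citet{csx} derive it for balanced panels with staggered adoption. The latter setting is the special case of ours in which nothing is missing. For incomplete data, \citet{tkr} treat two periods with outcomes missing at random, and \citet{wer} treat monotone censoring under sequential missingness at random. These two papers restrict selection on outcome levels, so their assumptions and ours are not nested. \citet{bjs} and \citet{harmon} allow unbalanced panels and find best linear unbiased estimators under specified error covariances. To our knowledge, no semiparametric bound was available for general patterns under missing trends at random.

Several of our tools come from elsewhere. The link between fixed-effects estimation and graph Laplacians is developed by \citet{jw}. \citet{cxy} interpret DiD estimators as flows and relate their variance to effective resistance in an additive model with independent noise. \citet{zhang} use related network ideas to debias estimators from pairwise comparisons. The effect of restricting the propensity score on bounds of this kind is studied by \citet{hahn} and \citet{cht}. Our estimator uses augmented inverse probability weighting \citep{rrz} and cross-fitting \citep{dml}.

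Section~\ref{sec:main} presents the method and the asymptotic results. Section~\ref{sec:num} gives two exact numerical illustrations, and Section~\ref{sec:conc} concludes. All proofs are in Appendix~\ref{app}.

\section{Identification, Estimation and Inference}\label{sec:main}

\subsection{Basic framework}\label{sec:basic}

We begin with an example. There are four periods and no covariates. One group is treated from period 2 onward and the other is never treated. Each unit is observed in exactly one of the pairs $\{1,2\}$, $\{2,4\}$, $\{1,3\}$ and $\{3,4\}$. The effect in period 4 can be reached by two routes, one through period 2 and one through period 3.

\paragraph{Two ways to combine the routes.} The GMM estimator of BBD computes a DiD on each pair, adds them along each route, and takes an optimal average of the two sums. Treated and control units therefore receive the same route weights. An alternative is to average the routes within each group and to difference the groups last. This is better whenever the groups call for different weights.

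\paragraph{Simple model.} Let the two groups be equally likely. Let the four pairs be equally likely and independent of group and outcomes. Given the group, the outcomes are independent and normal with variance one, except that $Y_2$ has variance $\sigma^2$ in the treated group and $Y_3$ has variance $\sigma^2$ in the control group.

\begin{proposition}\label{prop:gmm}
In the simple model, the optimally weighted GMM estimator of the effect in period 4 has asymptotic variance $8(\sigma^2+3)$. The efficiency bound under missing trends at random is $64(\sigma^2+1)/(\sigma^2+3)$, and it is attained. The ratio of the two tends to infinity with $\sigma^2$.
\end{proposition}

In general, the weights must also vary with the covariates and account for the correlation between differences computed on the same units.

\subsection{General framework}

There are $T$ periods. The first treatment date of a unit is $G\in\mathcal G\subset\{2,\dots,T,\infty\}$, where $\infty\in\mathcal G$ denotes the never treated. Let $G_j=\one\{G=j\}$, $\bar p_j=P(G=j)>0$ and $p_j(x)=P(G=j\mid X=x)$, where $X$ is a finite-dimensional vector of covariates. The realized outcomes are $Y=(Y_1,\dots,Y_T)'$. The untreated potential outcomes $Y_s(0)$ satisfy $Y_s=Y_s(0)$ for $s<G$. For a treated cohort $g$ and a period $t\ge g$, the parameter of interest is
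\[
\theta=ATT(g,t)=E[Y_t-Y_t(0)\mid G=g].
\]

Let $S\subset\{1,\dots,T\}$ be the random set of periods in which the unit is observed. The data on a unit are $O=(X,G,S,(Y_s)_{s\in S})$. For a pair $e=\{s,s'\}$ with $s<s'$, write $S_e=\one\{e\subset S\}$ and $\Delta_eY=Y_{s'}-Y_s$. The vector of all these differences is $\Delta Y$.

\begin{assumption}[Sampling]\label{a:iid}
The observations $O_1,\dots,O_n$ are independent copies of $O$. All $Y_s$ and $Y_s(0)$ are integrable.
\end{assumption}

\begin{assumption}[Missing Trends At Random]\label{a:mtar}
For every pair $e$, $S_e\perp\Delta_eY\mid X,G$.
\end{assumption}

\begin{assumption}[Conditional Parallel Trends]\label{a:pt}
There are known dates $b_j\in\{1,\dots,j-1\}$, with $b_\infty=1$, and unknown functions $\delta_1,\dots,\delta_T$ such that, for all $j\in\mathcal G$ and $s>b_j$,
\[
E[Y_s(0)-Y_{s-1}(0)\mid X,G=j]=\delta_s(X)-\delta_{s-1}(X).
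\]
\end{assumption}

Assumption~\ref{a:mtar} allows sampling to depend on unit fixed effects. Assumption~9 of BBD is equivalent to Assumption~\ref{a:mtar} together with $S_e\perp X\mid G$ for every $e$. We call the weaker condition $\operatorname{Cov}(S_e,\Delta_eY\mid X,G)=0$ the \emph{mean version} of Assumption~\ref{a:mtar}.

In Assumption~\ref{a:pt}, the choice $b_j=j-1$ restricts only post-treatment trends and makes the never treated the control group. The choice $b_j=1$ imposes parallel trends in all periods, so that the not yet treated can also serve as controls.

\subsubsection{Identification}

\paragraph{The graph.} Assign to cohort $j$ in period $s$ the node
\[
v(j,s)=\begin{cases}(\infty,s)&\text{if } b_j\le s<j,\\ (j,s)&\text{otherwise.}\end{cases}
\]
A cohort thus shares the nodes of the never treated from its base date until it is treated. Let $\mathcal V$ be the set of nodes, and let $\one_v$ be the coordinate vectors of $\R^{\mathcal V}$.

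A \emph{link} $\ell=(j,e)$, with $e=\{s,s'\}$ and $s<s'$, joins $v(j,s)$ to $v(j,s')$. Define
\[
\nabla_\ell=\one_{v(j,s')}-\one_{v(j,s)},\qquad W_\ell=G_jS_e,\qquad q_\ell(x)=E[W_\ell\mid X=x].
\]
The graph $\Gamma(x)$ has the links with $q_\ell(x)>0$ as its edges. Finally, put $a=\one_{(g,t)}-\one_{(\infty,t)}$.

\begin{lemma}\label{lem:mu}
Under Assumptions~\ref{a:iid} and~\ref{a:pt}, there is an $\R^{\mathcal V}$-valued function $\mu$ such that
\begin{equation}\label{eq:mu}
E[\Delta_eY\mid X,G=j]=\nabla_\ell'\mu(X)\qquad\text{for every link }\ell=(j,e),
\end{equation}
and $\theta=E[a'\mu(X)\mid G=g]$. Conversely, suppose that a law of $(X,G,S,Y)$ with integrable $Y$ satisfies \eqref{eq:mu} for a bounded $\mu$. Then it can be completed with integrable potential outcomes for which Assumption~\ref{a:pt} and this formula for $\theta$ hold.
\end{lemma}

\begin{theorem}\label{thm:id}
Let Assumptions~\ref{a:iid}--\ref{a:pt} hold. If $(g,t)$ and $(\infty,t)$ are connected in $\Gamma(X)$ almost surely on $\{G=g\}$, then $\theta$ is identified. In that case $a'\mu(x)$ is the signed sum of $E[\Delta_eY\mid X=x,W_\ell=1]$ along any path from $(\infty,t)$ to $(g,t)$. Otherwise, every real value of $\theta$ is compatible with the assumptions and the law of $O$.
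\end{theorem}

A path may move backward in time and may pass through several cohorts. In particular, the treated cohort and its controls need not be observed in the same pairs of periods.

\subsubsection{The efficiency bound}

We call a pair $(j,r)$, with $j\in\mathcal G$ and $r\subset\{1,\dots,T\}$, a \emph{cell}.

\begin{assumption}[Overlap and Moments]\label{a:reg}
There are a known set of cells $\mathcal C$, with $(G,S)\in\mathcal C$ almost surely, and an $\varepsilon>0$ such that, almost surely and for every $(j,r)\in\mathcal C$:
\begin{enumerate}
\item[(i)] $P(G=j,S=r\mid X)\ge\varepsilon$;
\item[(ii)] $E[|\Delta Y|^2\mid X,G=j]\le1/\varepsilon$;
\item[(iii)] $\Var(w'Y\mid X,G=j,S=r)\ge\varepsilon|w|^2$ for all $w\in\R^T$ that vanish outside $r$ and whose coordinates sum to zero.
\end{enumerate}
\end{assumption}

The set $\mathcal C$ is arbitrary. No balanced subsample or monotone structure is required. Under Assumption~\ref{a:reg}, the graph does not depend on $x$ and $\mu$ can be taken to be bounded. From now on we suppose that $(g,t)$ and $(\infty,t)$ are connected.

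\paragraph{Moment conditions.} For each edge $\ell=(j,e)$, define the residual
\[
\rho_\ell=W_\ell\{\Delta_eY-\nabla_\ell'\mu(X)\}.
\]
The mean version of Assumption~\ref{a:mtar} gives $E[\rho_\ell\mid X]=0$.

Some edges are redundant. In a balanced panel, for instance, long differences are sums of short ones. We keep a maximal set $\mathcal L$ of edges for which the functions $(G,S,y)\mapsto G_jS_e\Delta_ey$ are linearly independent on $\mathcal C\times\R^T$. Let $\rho=(\rho_\ell)_{\ell\in\mathcal L}$, and let $B(x)$ be the matrix with rows $q_\ell(x)\nabla_\ell'$, $\ell\in\mathcal L$.

Similarly, let $U$ be a maximal subfamily of the indicators $G_j$ and $W_\ell$ that, together with the constant, is linearly independent on $\mathcal C$. Put $\pi(x)=E[U\mid X=x]$. Every $p_j$ and $q_\ell$ is a known affine function of $\pi$. In particular $G_g=k_0+k'U$ and $p_g=k_0+k'\pi$ for known $k_0$ and $k$. We write $\Sigma(x)$ for the conditional covariance matrix of $(\rho',(U-\pi(X))')'$ given $X=x$, and $\Omega(x)$ for its block corresponding to $\rho$.

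\paragraph{Two designs.} In the \emph{nonparametric design}, $\pi$ is unrestricted. In the \emph{parametric design}, $\pi(x)=\pi(x;\gamma)$ for a parameter $\gamma$ in an open Euclidean set. We then assume that the first two derivatives in $\gamma$ are bounded, uniformly in $x$, near the true value. We also assume that the Jacobian $\dot\pi(x)$ at the true value makes $E[\dot\pi'\dot\pi]$ nonsingular.

The model of Theorem~3 of BBD is a parametric design when $X$ is bounded. It specifies $p_j/(p_j+p_\infty)$ as a logit or probit, and it sets $q_{(j,e)}(x)=p_j(x)\lambda_{j,e}$ for constants $\lambda_{j,e}$. Parametric models of sample selection on covariates are also covered.

\paragraph{The influence function.} We omit the argument $X$ and denote the Moore--Penrose inverse by a superscript $+$. In both designs, the influence function has the form
\begin{equation}\label{eq:phi}
\phi=\bar p_g^{-1}\{p_g(a'\mu-\theta)+c'\rho+d'(U-\pi)\}.
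\end{equation}
In the nonparametric design,
\begin{equation}\label{eq:np}
J=B'\Omega^{-1}B,\qquad c=p_g\Omega^{-1}BJ^+a,\qquad d=(a'\mu-\theta)k,
\end{equation}
and the variance of $\phi$ is
\begin{equation}\label{eq:Vnp}
V=\bar p_g^{-2}E\big[p_g(a'\mu-\theta)^2+p_g^2\,a'J^+a\big].
\end{equation}
In the parametric design, let $\bar B=(B',0)'$ and $A=(0,\dot\pi')'$, partitioned like $\Sigma$. Define $\bar J=\bar B'\Sigma^{-1}\bar B$, $K=\bar B'\Sigma^{-1}A$, and
\[
H=E[A'\Sigma^{-1}A-K'\bar J^+K],\qquad m=E[(a'\mu-\theta)\dot\pi'k-p_gK'\bar J^+a].
\]
The weights are
\begin{equation}\label{eq:par}
\binom cd=\Sigma^{-1}(\bar Bu^*+A\gamma^*),\qquad \gamma^*=H^{-1}m,\qquad u^*=\bar J^+(p_ga-K\gamma^*),
\end{equation}
and the variance of $\phi$ is
\begin{equation}\label{eq:Vpar}
V=\bar p_g^{-2}\Big\{E\big[p_g^2(a'\mu-\theta)^2+p_g^2\,a'\bar J^+a\big]+m'H^{-1}m\Big\}.
\end{equation}

When no unit is observed more than twice, $\Omega$ is diagonal. Then $J$ is the Laplacian of an electrical network in which link $\ell=(j,e)$ has resistance $\Var(\Delta_eY\mid X,W_\ell=1)/q_\ell$. The term $a'J^+a$ is the effective resistance between $(g,t)$ and $(\infty,t)$. In general, $J$ also accounts for the correlation between links.

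\paragraph{Models and paths.} Fix $\mathcal C$ and a design. Let $\mathcal P$ be the set of laws of $O$ generated under Assumptions~\ref{a:iid}--\ref{a:reg}, with any $\varepsilon>0$. Let $\mathcal P'\supset\mathcal P$ be the set obtained with the mean version of Assumption~\ref{a:mtar}.

A \emph{bounded path} through $P$ is a family $P_\tau$ in the model, defined for $\tau$ near zero, such that $dP_\tau/dP=1+\tau h+O(\tau^2)$ uniformly, for a bounded score $h$. In the parametric design, we also require the parameter of $P_\tau$ to be $\gamma+\tau\dot\gamma+o(\tau)$ for some $\dot\gamma$. An estimator is \emph{regular} if $\sqrt n\{\hat\theta-\theta(P_{\tau/\sqrt n})\}$ has one limit law under $P_{\tau/\sqrt n}$, for all $\tau$ and all bounded paths.

We call $P\in\mathcal P$ \emph{rich} if it is generated by a process that also satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] The outcomes take values in a set $\mathcal Y$ that is either an open real interval or a set of at least two consecutive integers. Given $(X,G,S)$, the vector $Y$ has a density, for Lebesgue or counting measure respectively, that is bounded away from zero on each compact subset of $\mathcal Y^T$. The bound may depend on $X$.
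\item[(R2)] $P(S=r\mid X,G=j,\Delta Y)\ge\varepsilon$ for every $(j,r)\in\mathcal C$.
\end{enumerate}
Binary and count outcomes are allowed. Condition (R2) is automatic if $S$ is independent of the whole vector $\Delta Y$ given $(X,G)$. Both conditions hold, for example, in a fixed-effects model with nondegenerate Gaussian shocks and selection on the fixed effect.

Our main result is the following.

\begin{theorem}\label{thm:bound}
In either design, for every set of cells $\mathcal C$ and every identified $\theta$:
\begin{enumerate}
\item[(a)] Along every bounded path in $\mathcal P'$, the derivative of $\theta(P_\tau)$ at zero is $E[\phi h]$.
\item[(b)] If $P$ is rich, then $\phi$ is an $L^2(P)$ limit of scores of bounded paths in $\mathcal P$. Hence $\phi$ is the efficient influence function in both $\mathcal P$ and $\mathcal P'$. No regular estimator has asymptotic variance below $V$, and no estimator has local asymptotic minimax mean squared error below $V$.
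\item[(c)] Every $P\in\mathcal P$ is a weak limit of rich laws $P^\omega\in\mathcal P$ with $V(P^\omega)\to V(P)$.
\end{enumerate}
The same statements hold for fixed linear combinations of identified group-time effects, with the corresponding combination of influence functions.
\end{theorem}

Part (b) says that the full independence in Assumption~\ref{a:mtar} brings no first-order information beyond its mean version. Section~\ref{sec:num} shows that this can fail at laws that are not rich. By part (c), a regular estimator can improve on $V$ at such a law only if its asymptotic variance is discontinuous there.

\subsubsection{Estimation and inference}

In this subsection, we replace $\mu$ by its projection on the row space of $B$. This changes neither $\rho$ nor $a'\mu$. The estimator is computed in four steps.
\begin{enumerate}
\item Split the sample into a fixed number of folds of equal size, up to rounding. For each fold, estimate $\mu$, $\pi$ and $\Sigma$ from the remaining observations, which form its training sample.
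\item Obtain $\hat c$, and in the parametric design $\hat d$, by substitution in \eqref{eq:np} or \eqref{eq:par}. In the parametric design, estimate the functions on one half of the training sample. Use averages over the other half for the constants $\theta=E[p_ga'\mu]/E[p_g]$, $H$ and $m$ that enter \eqref{eq:par}.
\item Let $\hat\rho$ be $\rho$ with $\hat\mu$ in place of $\mu$, and define
\[
\hat\varphi(\vartheta)=\begin{cases}
G_g(a'\hat\mu-\vartheta)+\hat c'\hat\rho&\text{(nonparametric design)},\\
\hat p_g(a'\hat\mu-\vartheta)+\hat c'\hat\rho+\hat d'(U-\hat\pi)&\text{(parametric design)}.
\end{cases}
\]
Evaluate each observation with the estimates for its fold, and solve the linear equation $\sum_i\hat\varphi_i(\hat\theta)=0$.
\item Set $\hat V=n^{-1}\sum_i\hat\varphi_i(\hat\theta)^2\big/\big(n^{-1}\sum_iG_{ig}\big)^2$.
\end{enumerate}
Below, $\|\cdot\|$ is the $L^2(P)$ norm, computed with the training sample held fixed.

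\begin{assumption}[First Steps]\label{a:first}
For each fold:
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, with probability tending to one, $|\hat\mu|\le C$, $|\hat\pi|\le C$, $\hat q_\ell\ge1/C$ for $\ell\in\mathcal L$, and $\hat\Sigma$ is symmetric with eigenvalues in $[1/C,C]$.
\item[(ii)] $\|\hat\mu-\mu\|+\|\hat\pi-\pi\|+\|\hat\Sigma-\Sigma\|=o_p(1)$.
\item[(iii)] In the nonparametric design, $\|\hat\mu-\mu\|\,\|\hat\pi-\pi\|=o_p(n^{-1/2})$. In the parametric design, $\hat\pi=\pi(\cdot;\hat\gamma)$ with $\hat\gamma-\gamma=O_p(n^{-1/2})$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:est}
Let $P\in\mathcal P'$ and let Assumption~\ref{a:first} hold. Then
\[
\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\phi(O_i)+o_p(1)\overset d\to N(0,V),
\]
$\hat\theta$ is regular, and $\hat V\overset p\to V$. The expansion holds jointly for all identified $ATT(g,t)$. In the nonparametric design, $\hat\theta$ remains consistent under Assumption~\ref{a:first}(i) alone, provided that either $\|\hat\mu-\mu\|$ or $\|\hat\pi-\pi\|$ is $o_p(1)$.
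\end{theorem}

Theorem~\ref{thm:est} does not require richness, and it uses only the mean version of Assumption~\ref{a:mtar}. In the parametric design it imposes no rate on $\hat\mu$ or $\hat\Sigma$, so these can be estimated without any smoothness assumption.

\begin{corollary}\label{cor:knn}
In the parametric design, suppose that a $\sqrt n$-consistent estimator of $\gamma$ is available. Then nearest-neighbor estimates of $\mu$ and $\Sigma$, truncated at bounds that the true functions satisfy, meet Assumption~\ref{a:first} for every $P\in\mathcal P'$.
\end{corollary}

In the model of BBD, $\gamma$ can be estimated by binary-choice maximum likelihood and sample frequencies. Their GMM estimator is a smooth method-of-moments estimator, hence regular. At every rich law, its asymptotic variance is therefore at least that of $\hat\theta$. Proposition~\ref{prop:gmm} shows that the ratio is unbounded.

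\subsubsection{Rotating panel data}

Suppose that every nonempty pattern consists of two consecutive periods, and that each cohort is observed in each such pair. Put
\[
R_{j,s}=\frac{\Var(Y_s-Y_{s-1}\mid X,G=j)}{P(G=j,\,S=\{s-1,s\}\mid X)}.
\]

\begin{corollary}\label{cor:rot}
Under Assumptions~\ref{a:iid}--\ref{a:reg}, the resistance term in \eqref{eq:Vnp} is
\[
a'J^+a=\begin{cases}
\sum_{s=g}^t(R_{g,s}+R_{\infty,s})&\text{if } b_j=j-1\text{ for all treated cohorts},\\[4pt]
\sum_{s=g}^t\big\{R_{g,s}+\big(\sum_{j>s}R_{j,s}^{-1}\big)^{-1}\big\}&\text{if } b_j=1\text{ for all cohorts}.
\end{cases}
\]
In the first case, if there are no covariates, the simple chained DiD of BBD has asymptotic variance $V$, whatever the serial correlation of the outcomes.
\end{corollary}

\section{Numerical Illustrations}\label{sec:num}

The figures in this section are exact asymptotic variances.

\paragraph{The loss from differencing first.} Table~\ref{tab} evaluates Proposition~\ref{prop:gmm}. The two estimators are equally precise when the groups have the same variances. As $\sigma^2$ grows, the efficient estimator avoids the noisy period in each group and its variance stays below 64. The GMM estimator cannot avoid both noisy periods.

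\begin{table}[ht]
\centering
\caption{Asymptotic variances in the simple model}\label{tab}
\begin{tabular}{lcccc}
\toprule
$\sigma^2$&1&5&13&29\\
\midrule
Optimally weighted GMM&32&64&128&256\\
Efficient estimator&32&48&56&60\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Richness cannot be omitted.} Take $T=3$, no covariates, and two equally likely cohorts, $2$ and $\infty$. Let the patterns $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ be equally likely and independent of everything else. In each cohort, let $Y_2-Y_1$ and $Y_3-Y_2$ be independent and uniform on $\{0,1\}$ and $\{0,2\}$, respectively. The three links of each cohort have resistances $1.5$, $6$ and $7.5$. For $ATT(2,2)$ this gives
\[
V=2\,(1/1.5+1/13.5)^{-1}=2.7.
\]

A bounded path in $\mathcal P$ preserves the supports of the observed differences. By Assumption~\ref{a:mtar}, it also preserves their supports in the population. Along every such path, $Y_2-Y_1$ therefore equals the parity of $Y_3-Y_1$. Pooling the patterns $\{1,2\}$ and $\{1,3\}$ gives a regular estimator with variance $2\,(1/4)/(1/3)=1.5<V$. At this law, full independence is strictly more informative than its mean version.

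\section{Conclusion}\label{sec:conc}

We have characterized identification and efficiency for DiD with trends missing at random, under any pattern of missing observations. The bound depends on the pattern through a generalized effective resistance, and a cross-fitted estimator attains it. The simple chained DiD is efficient in two-period rotating panels without covariates when only the never treated serve as controls. For general patterns, its GMM extension can be far from efficient.

Our efficiency results rely on the overlap and moment conditions of Assumption~\ref{a:reg}. They concern the pairwise sampling assumption. Joint independence between the pattern and all trends can add moment restrictions, and we do not derive the bound in that smaller model. Nor do we treat sampling that depends on lagged outcomes, as in Corollary~2 of BBD.

\appendix
\section{Mathematical Appendix}\label{app}

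Throughout, $C$ is a finite constant that may change from line to line.

\subsection{Simple setting}

\begin{proof}[Proof of Proposition~\ref{prop:gmm}]
Each of the eight links has $q_\ell=1/8$. Its sample mean has asymptotic variance $8(\sigma^2+1)$ if the link touches the noisy period of its group, and $16$ otherwise. The eight means are asymptotically independent.

Each pair of periods is noisy in exactly one group, so each of the four DiDs has asymptotic variance $8(\sigma^2+3)$. The effects in periods 2 and 3 are unrestricted. Optimal GMM therefore averages the two route sums, each of variance $16(\sigma^2+3)$, which gives $8(\sigma^2+3)$.

The law is rich, and without covariates \eqref{eq:Vnp} reduces to $V=a'J^+a$. The graph consists of two four-cycles that share the node $(\infty,1)$. In each cycle, routes of resistance $16(\sigma^2+1)$ and $32$ lie in parallel, for a total of $32(\sigma^2+1)/(\sigma^2+3)$. The two cycles are in series. Theorems~\ref{thm:bound} and~\ref{thm:est}, with sample moments as first steps, complete the proof.
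\end{proof}

\subsection{General framework}

\subsubsection{Proofs for identification}

\begin{proof}[Proof of Lemma~\ref{lem:mu}]
Put $\mu_{(\infty,s)}=\delta_s$. For a treated cohort $j$, put
\[
\mu_{v(j,s)}=\delta_{j-1}+E[Y_s-Y_{j-1}\mid X,G=j].
\]
By Assumption~\ref{a:pt}, the two definitions agree when $b_j\le s<j$, and \eqref{eq:mu} holds. The same assumption gives $E[Y_t(0)-Y_{g-1}\mid X,G=g]=\delta_t-\delta_{g-1}$. Hence $a'\mu=E[Y_t-Y_t(0)\mid X,G=g]$.

For the converse, set $Y_s(0)=Y_s$ for $s<G$, and $Y_s(0)=Y_{G-1}+\mu_{(\infty,s)}(X)-\mu_{(\infty,G-1)}(X)$ for $s\ge G$. Then \eqref{eq:mu} gives Assumption~\ref{a:pt} with $\delta_s=\mu_{(\infty,s)}$, and the formula for $\theta$ follows as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
If $q_\ell(x)>0$, Assumption~\ref{a:mtar} and \eqref{eq:mu} give $E[\Delta_eY\mid X=x,W_\ell=1]=\nabla_\ell'\mu(x)$. The vector $a$ is the signed sum of the $\nabla_\ell$ along any path from $(\infty,t)$ to $(g,t)$. Lemma~\ref{lem:mu} then proves the first claim.

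For the second, let $\mathcal X_0$ be the set of $x$ at which the two nodes are not connected, and suppose that $P(X\in\mathcal X_0\mid G=g)>0$. Fix a real number $z$. Set $u_v(x)=z$ if $x\in\mathcal X_0$ and $v$ is in the component of $(g,t)$ in $\Gamma(x)$. Set $u_v(x)=0$ otherwise.

Almost surely, the nodes $v(G,s)$ with $s\in S$ lie in one component of $\Gamma(X)$. Thus $u_{v(G,s)}(X)$ takes a single value $\bar u$ as $s$ ranges over $S$. Put $\bar u=0$ if $S$ is empty. Define
\[
\tilde Y_s=Y_s+u_{v(G,s)}(X)-\bar u,\qquad
\tilde Y_s(0)=\begin{cases}\tilde Y_s&\text{if }s<G,\\ Y_s(0)+u_{(\infty,s)}(X)-\bar u&\text{if }s\ge G.\end{cases}
\]
The observed data are unchanged. Each $\Delta_eY$ moves by a function of $(X,G)$, so Assumption~\ref{a:mtar} still holds. For all $s\ge b_G$ we have $\tilde Y_s(0)-Y_s(0)=u_{(\infty,s)}-\bar u$, so Assumption~\ref{a:pt} holds with $\delta_s+u_{(\infty,s)}$. The parameter moves by $z\,P(X\in\mathcal X_0\mid G=g)$, which is arbitrary.
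\end{proof}

\subsubsection{Properties of the influence function}

We first check that nothing is lost by discarding the edges outside $\mathcal L$. A linear relation among the functions $G_jS_e\Delta_ey$ remains true after substituting $y_s=u_{v(G,s)}$, for any $u\in\R^{\mathcal V}$. It therefore holds among the $W_\ell\nabla_\ell$, among the $\rho_\ell$, and among the $q_\ell\nabla_\ell$. Consequently the row space $\mathcal R$ of $B$ is the span of all the edge vectors $\nabla_\ell$, and it contains $a$. Moreover, for any $h\in L^2(P)$,
\begin{equation}\label{eq:all}
E[\rho h\mid X]=Bu\quad\Longrightarrow\quad E[\rho_\ell h\mid X]=q_\ell\nabla_\ell'u\ \text{ for every edge }\ell.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $P\in\mathcal P'$. The eigenvalues of $\Sigma$ lie in $[1/C,C]$. The matrices $J$ and $\bar J$ have range $\mathcal R$ and nonzero eigenvalues in $[1/C,C]$, and $H$ is positive definite. The function $\phi$ has mean zero and the stated variance, and $E[\phi\mid X,G,S]$ is bounded. Furthermore,
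\begin{equation}\label{eq:flow}
B'c=p_ga,\qquad E[\rho\phi\mid X]\in\operatorname{range}B.
\end{equation}
In the parametric design,
\begin{equation}\label{eq:orth}
E\big[\dot\pi'\{d-(a'\mu-\theta)k\}\big]=0,\qquad E[(U-\pi)\phi\mid X]=\dot\pi\gamma^*/\bar p_g.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $\Sigma$ follows from Assumption~\ref{a:reg}(ii). For the lower bound, take vectors $c_0,d_0$ and put $Z=c_0'\rho+d_0'(U-\pi)$. In cell $(j,r)$, $Z$ equals $w_{j,r}'Y$ plus a function of $X$, where $w_{j,r}$ vanishes outside $r$ and sums to zero. By the choice of $\mathcal L$, the linear map $c_0\mapsto(w_{j,r})_{(j,r)\in\mathcal C}$ is injective. Assumption~\ref{a:reg}(i) and (iii) give $|c_0|^2\le CE[Z^2\mid X]$. By the choice of $U$ and Assumption~\ref{a:reg}(i),
\[
|d_0|^2\le CE[\{d_0'(U-\pi)\}^2\mid X]\le C\{E[Z^2\mid X]+|c_0|^2\}.
\]
This proves the bound on $\Sigma$. The claims on $J$ and $\bar J$ follow because $\varepsilon\le q_\ell\le1$. Also,
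\[
\dot\gamma'H\dot\gamma=E\Big[\min_u(\bar Bu+A\dot\gamma)'\Sigma^{-1}(\bar Bu+A\dot\gamma)\Big]\ge C^{-1}E|\dot\pi\dot\gamma|^2,
\]
so $H$ is positive definite. Thus $c$ and $d$ are bounded, and so is $E[\phi\mid X,G,S]$. The mean of $\phi$ is zero by Lemma~\ref{lem:mu}.

In the nonparametric design, $\bar p_g\phi=G_g(a'\mu-\theta)+c'\rho$. Each $\rho_\ell$ involves one cohort only, so $E[G_g\rho\mid X]=0$. Together with $\Omega c=p_gBJ^+a$ and $JJ^+a=a$, this gives \eqref{eq:Vnp} and \eqref{eq:flow}.

In the parametric design, the columns of $K$ lie in $\mathcal R$. Hence $B'c=\bar Ju^*+K\gamma^*=p_ga$. Next,
\[
E[\dot\pi'd]=E[K'u^*+A'\Sigma^{-1}A\gamma^*]=E[p_gK'\bar J^+a]+H\gamma^*=E[(a'\mu-\theta)\dot\pi'k].
\]
By \eqref{eq:par}, $\bar p_gE[\rho\phi\mid X]=Bu^*$ and $\bar p_gE[(U-\pi)\phi\mid X]=\dot\pi\gamma^*$. This proves \eqref{eq:flow} and \eqref{eq:orth}. Finally,
\[
E[\{c'\rho+d'(U-\pi)\}^2]=E[c'Bu^*+d'\dot\pi\gamma^*]=E[p_g^2a'\bar J^+a]+m'\gamma^*,
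\]
which gives \eqref{eq:Vpar}.
\end{proof}

\subsubsection{Extending perturbations to the unobserved outcomes}

Let $\mathcal Y$ be as in (R1), and let $I\subset\mathcal Y$ be a compact interval with more than one point. Integrals are sums in the discrete case. For a signed density $\nu$ in variables that include $y_s$ and $y_{s'}$, we write $\nu^e$ for the density of its image under $\Delta_e$.

\begin{lemma}\label{lem:two}
Let $\kappa$ be bounded, supported on $I-I$, and such that $\int\kappa=\int z\kappa(z)\,dz=0$. There is a signed density $\mathcal N\kappa$ on $\mathcal Y^2$ whose two marginals vanish and whose image under $(y,y')\mapsto y'-y$ is $\kappa$. The map $\mathcal N$ is linear and bounded in the supremum norm, and $\mathcal N\kappa$ is supported on a compact set that depends only on $I$.
\end{lemma}

\begin{proof}
Put $F(z)=\int_{z'\le z}(z-z')\kappa(z')\,dz'$. The two moment conditions imply that $F$ vanishes outside $I-I$ and at its endpoints.

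In the continuous case, $F''=\kappa$ almost everywhere. Choose a smooth $\beta\ge0$ with compact support in $\mathcal Y$ that is positive on a neighborhood of $I$. The function $\Lambda(z)=\int\beta(y)\beta(y+z)\,dy$ is smooth, and it is positive on a neighborhood of $I-I$. Extend $F/\Lambda$ by zero outside $I-I$, and define
\[
\Psi(y,y')=(F/\Lambda)(y'-y)\,\beta(y)\beta(y'),\qquad \mathcal N\kappa=-\partial_y\partial_{y'}\Psi.
\]
The function $\Psi$ has compact support and bounded weak second derivatives. Both marginals of $\mathcal N\kappa$ therefore vanish. Since $\int\Psi(y,y+z)\,dy=F(z)$, every smooth test function $\chi$ satisfies
\[
\iint\chi(y'-y)\,\mathcal N\kappa=\iint\chi''(y'-y)\,\Psi=\int\chi''F=\int\chi\kappa.
\]

In the discrete case, $F(z+1)-2F(z)+F(z-1)=\kappa(z)$. For each $z$ strictly between the endpoints of $I-I$, fix $y,y'$ with $y'-y=z$ and $y,y+1,y',y'+1\in I$. Put mass $F(z)$ at $(y+1,y')$ and at $(y,y'+1)$. Put mass $-F(z)$ at $(y,y')$ and at $(y+1,y'+1)$. Let $\mathcal N\kappa$ be the sum of these masses over $z$. Its marginals vanish, and its image is the second difference of $F$, which is $\kappa$.
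\end{proof}

The next lemma is the key step. Fix a cohort $j$ and a covariate value $x$. Let $r$ range over the patterns with $(j,r)\in\mathcal C$, and put $\lambda_e=P(S_e=1\mid X=x,G=j)$.

\begin{lemma}\label{lem:ext}
For each $r$, let $\eta_r$ be a bounded function of $(y_s)_{s\in r}$, supported on $I^r$, with integral zero. For $\lambda_e>0$, put $\kappa_e=\lambda_e^{-1}\sum_{r\supset e}\eta_r^e$. Suppose that some $u\in\R^T$ satisfies $\int z\kappa_e(z)\,dz=\Delta_eu$ for all these pairs. Then there are signed densities $\nu_r$ on $\mathcal Y^T$ such that, with $\nu=\sum_r\nu_r$:
\begin{enumerate}
\item[(i)] the marginal of $\nu_r$ on the coordinates in $r$ is $\eta_r$;
\item[(ii)] $\int\Delta_ey\;\nu(y)\,dy=\Delta_eu$ for every pair $e$;
\item[(iii)] $\nu^e=\kappa_e$ whenever $\lambda_e>0$.
\end{enumerate}
The $\nu_r$ are given by explicit linear formulas in $(\eta,u)$. They are supported on a compact set that depends only on $I$, and they are bounded by $C(\max_r\sup|\eta_r|+|u|)$, with $C$ independent of $x$.
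\end{lemma}

\begin{proof}
Choose bounded functions $\beta_0,\beta_1$ supported on $I$, with $\int\beta_0=1$, $\int\beta_1=0$ and $\int y\beta_1(y)\,dy=1$. Start from $\nu_r=\eta_r\prod_{s\notin r}\beta_0(y_s)$. This satisfies (i), and (i) implies (iii) when $\lambda_e=1$. We make two corrections that preserve (i).

The first correction adjusts the means. Call a period \emph{permanent} if it belongs to every pattern. A pair of permanent periods has $\lambda_e=1$. Hence there is a constant $z_0$ with $\int y_s\nu=u_s+z_0$ for all permanent $s$. Take $z_0=0$ if no period is permanent. For each other period $s$, choose a pattern $r\not\ni s$ and add to $\nu_r$ the function
\[
\Big(u_s+z_0-\int y_s\nu\Big)\,\beta_1(y_s)\prod_{i\ne s}\beta_0(y_i).
\]
Its integral over $y_s$ is zero, so it changes neither (i) nor the other first moments. Now (ii) holds.

The second correction adjusts the distributions. Let $e=\{s,s'\}$ satisfy $0<\lambda_e<1$. By (i) and (ii), $\kappa_e-\nu^e$ has zero mass and zero first moment, and it is supported on $I-I$. Choose a pattern $r\not\supset e$ and add to $\nu_r$ the function
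\[
\mathcal N(\kappa_e-\nu^e)(y_s,y_{s'})\prod_{i\notin e}\beta_0(y_i).
\]
This establishes (iii) for $e$. The added function has zero marginal on every set of coordinates that omits $s$ or $s'$. It therefore changes neither (i), nor the first moments, nor $\nu^{e'}$ for any $e'\ne e$. Making this correction for each such pair proves (iii). The remaining claims follow from the formulas, since each positive $\lambda_e$ is at least $\varepsilon$.
\end{proof}

\subsubsection{Proof of the efficiency bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(a)]
Let a subscript $\tau$ denote quantities under $P_\tau$, and keep $\rho$ defined with the original $\mu$. Uniformly in $X$,
\[
q_{\ell,\tau}\nabla_\ell'(\mu_\tau-\mu)=E_\tau[\rho_\ell\mid X]=\tau E[\rho_\ell h\mid X]+O(\tau^2),
\qquad \pi_\tau-\pi=\tau z+O(\tau^2),
\]
where $z=E[(U-\pi)h\mid X]$. Divide the first relation by $\tau$ and let $\tau\to0$. This shows that $E[\rho h\mid X]=Bu$ for a bounded $u(X)$, and that $a'(\mu_\tau-\mu)=\tau a'u+O(\tau^2)$. In the parametric design, $z=\dot\pi\dot\gamma$.

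Differentiating $\theta_\tau=E_\tau[p_{g,\tau}a'\mu_\tau]/E_\tau[p_{g,\tau}]$ gives
\[
\bar p_g\dot\theta=E[p_g(a'\mu-\theta)h]+E[p_ga'u]+E[(a'\mu-\theta)k'z].
\]
On the other hand,
\[
\bar p_gE[\phi h]=E[p_g(a'\mu-\theta)h]+E[c'Bu]+E[d'z].
\]
The second terms agree by \eqref{eq:flow}. The third terms agree by the definition of $d$ in the nonparametric design, and by \eqref{eq:orth} in the parametric design.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(b)]
Let $Q$ be a law of $(X,G,S,Y)$ that generates $P$ and satisfies (R1) and (R2). We proceed in four steps.

\medskip\noindent\textbf{Step 1: splitting $\phi$.} Put $h_1=E[\phi\mid X]$ and $h_2=E[\phi\mid X,G,S]-h_1$. Both are bounded. Define
\[
\alpha_{j,r}(X)=P(G=j,S=r\mid X)\,h_2(X,j,r),\qquad \varpi=p_G(X)\,Q(S\mid X,G,\Delta Y).
\]
The $\alpha_{j,r}$ sum to zero, and $\varpi\ge\varepsilon^2$ by (R2). For each cell and each integrable $f$,
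\begin{equation}\label{eq:ipw}
E\big[\one\{G=j,S=r\}f(\Delta Y)/\varpi\mid X\big]=E[f(\Delta Y)\mid X,G=j].
\end{equation}
Let $\tilde h_2=E[\alpha_{G,S}(X)/\varpi\mid O]$. Taking $f=1$ in \eqref{eq:ipw} gives $E[\tilde h_2\mid X,G,S]=h_2$. Taking $f=\Delta_eY-\nabla_\ell'\mu$ gives $E[\rho\tilde h_2\mid X]=0$. By \eqref{eq:flow}, the remainder $h_3=\phi-h_1-\tilde h_2$ satisfies
\begin{equation}\label{eq:h3}
E[h_3\mid X,G,S]=0,\qquad E[\rho h_3\mid X]\in\operatorname{range}B.
\end{equation}
Equivalently, $E[\psi h_3\mid X]=0$, where $\psi$ stacks the cell indicators and the vector $(\mathrm{Id}-BB^+)\rho$.

\medskip\noindent\textbf{Step 2: truncating $h_3$.} Given $(X,G)$, let $f_r(y)$ be the joint density of $(S=r,Y=y)$, and let $f_r^{o}$ be its marginal on the coordinates in $r$. Choose compact intervals $I_M$ that increase to $\mathcal Y$. Let $\chi_M$ be the indicator that all observed outcomes lie in $I_M$, that $f^o_S\le M$ at these outcomes, and that $|h_3|\le M$. Then $\chi_M\uparrow1$ almost surely. Define
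\[
\zeta_M=E[\chi_M\psi\psi'\mid X]^+E[\chi_M\psi h_3\mid X],\qquad h^M=\chi_M(h_3-\psi'\zeta_M).
\]
This is a conditional least-squares residual. Hence $E[\psi h^M\mid X]=0$ and $E[(h^M)^2\mid X]\le E[h_3^2\mid X]$.

For almost every $X$, the matrices $E[\chi_M\psi\psi'\mid X]$ increase to $E[\psi\psi'\mid X]$. Their null spaces decrease, so they eventually equal that of the limit. The pseudo-inverses therefore converge, and $\zeta_M\to0$. It follows that $E[(h^M-h_3)^2\mid X]\to0$. Dominated convergence gives $\|h^M-h_3\|\to0$.

Fix $M$. Let $\mathcal X_{M'}$ be the set of $x$ at which $|\zeta_M|\le M'$ and at which every $f_r$, in every cohort, is at least $1/M'$ on the compact set of Lemma~\ref{lem:ext} for $I=I_M$. By (R1), these sets increase to a set of probability one as $M'\to\infty$. The function $h=h^M\one\{X\in\mathcal X_{M'}\}$ is bounded and satisfies \eqref{eq:h3}. It can be made arbitrarily close to $h_3$ in $L^2(P)$.

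\medskip\noindent\textbf{Step 3: constructing the path.} We modify $Q$ three times.

First, let $u=B^+E[\rho h\mid X]$, which is bounded. For each $x$ and cohort $j$, set $\eta_r=hf_r^o$. These functions are bounded, are supported on $I_M^r$, and have integral zero. By \eqref{eq:all} and \eqref{eq:h3}, each edge $\ell=(j,e)$ satisfies
\[
\int z\kappa_e(z)\,dz=q_\ell^{-1}E[\rho_\ell h\mid X=x]=\nabla_\ell'u(x).
\]
Lemma~\ref{lem:ext} thus applies to the vector $(u_{v(j,s)}(x))_{s\le T}$. The resulting $\nu_r$ are measurable in $x$ and vanish for $x\notin\mathcal X_{M'}$, and $\nu_r/f_r$ is uniformly bounded. For small $|\tau|$, replace $f_r$ by $f_r+\tau\nu_r$, and call the new law $Q_\tau$.

The law of $(X,G,S)$ is unchanged. By Lemma~\ref{lem:ext}(ii), \eqref{eq:mu} holds with $\mu+\tau u$. Write $f=\sum_rf_r$. If $\lambda_e>0$, Assumption~\ref{a:mtar} under $Q$ and Lemma~\ref{lem:ext}(iii) give
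\[
\sum_{r\supset e}(f_r+\tau\nu_r)^e=\lambda_e(f^e+\tau\kappa_e)=\lambda_e(f+\tau\nu)^e.
\]
This is Assumption~\ref{a:mtar} for the pair $e$ under $Q_\tau$. It is trivial if $\lambda_e=0$. By Lemma~\ref{lem:ext}(i), $E[\nu_S/f_S\mid O]=h$.

Second, let $\varpi_\tau=\varpi+O(\tau)$ be the analogue of $\varpi$ under $Q_\tau$. Reweight $Q_\tau$ by $1+\alpha^\tau_{G,S}(X)/\varpi_\tau$, where the $\alpha^\tau_{j,r}$ sum to zero and are chosen as follows. In the nonparametric design, $\alpha^\tau=\tau\alpha$. In the parametric design, \eqref{eq:orth} gives $\sum_{j,r}\alpha_{j,r}U(j,r)=\dot\pi\dot\gamma$ with $\dot\gamma=\gamma^*/\bar p_g$. By the choice of $U$, the linear map $\alpha\mapsto(\sum\alpha_{j,r},\sum\alpha_{j,r}U(j,r))$ is onto. Using a fixed right inverse, we can take $\alpha^\tau=\tau\alpha+O(\tau^2)$, uniformly in $X$, with
\[
\sum_{j,r}\alpha^\tau_{j,r}U(j,r)=\pi(X;\gamma+\tau\dot\gamma)-\pi(X;\gamma).
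\]

Apply \eqref{eq:ipw} under $Q_\tau$. Given $X$, the reweighting adds to cell $(j,r)$ a mass $\alpha^\tau_{j,r}$ on which $\Delta Y$ has its law given $(X,G=j)$. The law of $\Delta Y$ given $(X,G)$ is therefore unchanged. The law of $\Delta_eY$ given $(X,G,S_e=1)$ still equals its law given $(X,G)$. Thus \eqref{eq:mu} and Assumption~\ref{a:mtar} are preserved, and the design restriction holds.

Third, reweight by $1+\tau h_1(X)$. This changes only the law of $X$.

The likelihood ratio of the resulting law to $Q$ is
\[
1+\tau\{\nu_S/f_S+\alpha_{G,S}/\varpi+h_1\}+O(\tau^2),
\]
uniformly. Assumption~\ref{a:reg} therefore holds with a smaller $\varepsilon$, and Lemma~\ref{lem:mu} supplies the potential outcomes. Taking expectations given $O$, we obtain a bounded path in $\mathcal P$ with score $h^*=h+\tilde h_2+h_1$. Since $h^*-\phi=h-h_3$, this score can be made arbitrarily close to $\phi$.

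\medskip\noindent\textbf{Step 4: the lower bound.} We use the convolution and local asymptotic minimax theorems \citep[Theorems~8.8 and~8.11]{vdv}. Consider a one-dimensional family that is differentiable in quadratic mean, with information $\mathcal I>0$, and a parameter with derivative $\dot\theta$. These theorems state that the limit law of a regular estimator is a convolution of $N(0,\dot\theta^2/\mathcal I)$ with another law. They also state that the local asymptotic minimax quadratic risk of any estimator is at least $\dot\theta^2/\mathcal I$.

Bounded paths are differentiable in quadratic mean. By part (a), the path of Step 3 has $\dot\theta^2/\mathcal I=E[\phi h^*]^2/E[h^{*2}]$. This tends to $V$ as $h^*\to\phi$, which proves (b).

The argument used only the following facts about $\phi$: it has mean zero, $E[\phi\mid X,G,S]$ is bounded, $E[\rho\phi\mid X]\in\operatorname{range}B$, and in the parametric design $E[(U-\pi)\phi\mid X]=\dot\pi\dot\gamma$ for a constant $\dot\gamma$. All of them are preserved by linear combinations.
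\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(c)]
Take a process that generates $P$, and let $0<\omega<1$. Add an independent $N(0,\omega^2\mathrm{Id})$ vector to $Y$. Then, with probability $\omega$, redraw $S$ from its law given $(X,G)$, independently of the outcomes.

Both operations preserve the law of $(X,G,S)$, the relation \eqref{eq:mu} with the same $\mu$, and Assumption~\ref{a:mtar}. Assumption~\ref{a:reg} holds with a smaller constant. In each cell, $Y$ now has a positive continuous density on $\R^T$ given $X$, so (R1) holds. Also $P(S=r\mid X,G=j,Y)\ge\omega\varepsilon$, so (R2) holds.

As $\omega\to0$, the law of $O$ converges weakly to $P$. By Assumption~\ref{a:reg}(ii), $\Sigma$ changes by $O(\omega)$, uniformly in $X$. The other ingredients of \eqref{eq:Vnp} and \eqref{eq:Vpar} are unchanged. By Lemma~\ref{lem:alg}, $V(P^\omega)\to V(P)$. The same argument applies to the variance of a linear combination of influence functions.
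\end{proof}

\subsubsection{Proofs for estimation and inference}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Fix a fold, condition on its training sample, and work on the event in Assumption~\ref{a:first}(i). In the nonparametric design, put $\hat d=(a'\hat\mu-\theta)k$ for the purposes of the proof. In both designs we then have
\[
\hat\varphi(\theta)=\hat p_g(a'\hat\mu-\theta)+\hat c'\hat\rho+\hat d'(U-\hat\pi).
\]

\medskip\noindent\textbf{The weights.} The matrix $\hat B$ has row space $\mathcal R$, so the estimates of $J$ and $\bar J$ have range $\mathcal R$ and nonzero eigenvalues in $[1/C,C]$. On such matrices the pseudo-inverse is Lipschitz. In the parametric design, the averages over the second half of the training sample are averages of bounded functions that converge in $L^2$. The estimates of $\theta$, $H$, $m$ and $\gamma^*$ are therefore consistent.

It follows that $\hat c$ and $\hat d$ are uniformly bounded with probability tending to one, and that $\|\hat c-c\|+\|\hat d-d\|=o_p(1)$. Since $E[|\rho|^2\mid X]$ is bounded,
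\begin{equation}\label{eq:l2}
\|\hat\varphi(\theta)-\bar p_g\phi\|=o_p(1).
\end{equation}
The calculation in Lemma~\ref{lem:alg} also gives $\hat B'\hat c=\hat p_ga$ exactly.

\medskip\noindent\textbf{The bias.} We have $E[\hat\rho\mid X]=B(\mu-\hat\mu)$ and $E[p_g(a'\mu-\theta)]=0$. Using $\hat c'\hat B=\hat p_ga'$ and $\hat p_g-p_g=k'(\hat\pi-\pi)$, we obtain
\begin{equation}\label{eq:bias}
E[\hat\varphi(\theta)]=E[\hat c'(B-\hat B)(\mu-\hat\mu)]+E\big[\{(a'\mu-\theta)k-\hat d\}'(\hat\pi-\pi)\big].
\end{equation}
The first term is at most $C\|\hat\pi-\pi\|\,\|\hat\mu-\mu\|$ in absolute value, which is $o_p(n^{-1/2})$ in both designs. In the nonparametric design, the second term equals $E[a'(\mu-\hat\mu)\,k'(\hat\pi-\pi)]$ and obeys the same bound. In the parametric design, $\hat\pi-\pi=\dot\pi(\hat\gamma-\gamma)+O_p(n^{-1})$ uniformly. By \eqref{eq:orth}, the second term is then
\[
E[(d-\hat d)'\dot\pi](\hat\gamma-\gamma)+O_p(n^{-1})=o_p(n^{-1/2}).
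\]

\medskip\noindent\textbf{The expansion.} The fold is independent of its training sample. Chebyshev's inequality, \eqref{eq:l2} and the bias bound give, after summing over folds,
\[
\frac1{\sqrt n}\sum_i\hat\varphi_i(\theta)=\frac{\bar p_g}{\sqrt n}\sum_i\phi(O_i)+o_p(1).
\]
The function $n^{-1}\sum_i\hat\varphi_i(\vartheta)$ is affine in $\vartheta$, and its slope converges in probability to $-\bar p_g$. This proves the expansion. Joint normality follows from the multivariate central limit theorem. Regularity follows from Theorem~\ref{thm:bound}(a) and Le Cam's third lemma.

Markov's inequality, \eqref{eq:l2} and the consistency of $\hat\theta$ give $n^{-1}\sum_i\{\hat\varphi_i(\hat\theta)-\bar p_g\phi(O_i)\}^2=o_p(1)$. Hence $\hat V\overset p\to V$.

Finally, consider the nonparametric design under Assumption~\ref{a:first}(i) alone. The norm $\|\hat\varphi(\theta)\|$ is bounded, and \eqref{eq:bias} is at most $C\|\hat\pi-\pi\|\,\|\hat\mu-\mu\|$ in absolute value. Both factors are bounded. If either is $o_p(1)$, then $n^{-1}\sum_i\hat\varphi_i(\theta)=o_p(1)$, so $\hat\theta$ is consistent.
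\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knn}]
The conditions on $\hat\pi$ hold because $\pi(x;\gamma)$ is Lipschitz in $\gamma$, uniformly in $x$. We use the following theorem of \citet{stone}. Let $X$ be Euclidean and $Z$ integrable. If the number of neighbors tends to infinity and is $o(n)$, then the nearest-neighbor regression of $Z$ on $X$, with ties averaged, converges to $E[Z\mid X]$ in $L^1$, for every distribution.

With our normalization, $\mu=B^+E[(W_\ell\Delta_eY)_{\ell\in\mathcal L}\mid X]$. The entries of $\Sigma$ are polynomials in $\mu$, $\pi$, and the conditional means of products of at most two of the observed variables $W_\ell\Delta_eY$, $W_\ell$ and $U$. These products are integrable by Assumption~\ref{a:reg}(ii).

Replace each conditional mean by its nearest-neighbor estimate, and replace $\pi$ and $B$ by their parametric estimates. The resulting estimates of $\mu(X)$ and $\Sigma(X)$ converge in probability, jointly over the sample and an independent draw of $X$. Now truncate the norm of the first and the eigenvalues of the second. These operations are continuous and leave the true values unchanged. Bounded convergence gives Assumption~\ref{a:first}(i) and (ii).
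\end{proof}

\subsubsection{Proof for rotating panels}

\begin{proof}[Proof of Corollary~\ref{cor:rot}]
Each unit contributes to at most one link, so $\Omega$ is diagonal. By Assumption~\ref{a:mtar}, $J=\sum_\ell R_\ell^{-1}\nabla_\ell\nabla_\ell'$, where $R_\ell=R_{j,s}$ for $\ell=(j,\{s-1,s\})$. Thus $a'J^+a$ is an effective resistance.

If $b_j=j-1$, the graph is a tree. The unique path runs from $(\infty,t)$ back to $(\infty,g-1)$, and then along cohort $g$ to $(g,t)$. Resistances in series add, which gives the first formula. If $b_j=1$, the only change on this path is that the link of the never treated ending in period $s$ lies in parallel with those of all other cohorts $j>s$. This gives the second formula.

Without covariates, $V=a'J^+a$. The simple chained DiD is the signed sum of the link means along the path. These means use disjoint subsamples and have asymptotic variances $R_\ell$. Its asymptotic variance is therefore $\sum_{s=g}^t(R_{g,s}+R_{\infty,s})=V$.
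\end{proof}

\end{document}
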